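\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

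\title[Nef complexity below two]{Nef complexity below two:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a complex klt Fano variety with rational total index $\tau_X$
and nef complexity $c_X=\dim X+\rho(X)-\tau_X$. Watanabe recently
classified the varieties with $c_X<2$. We give a short proof of his
theorem in full generality, by induction on the dimension along a
contraction onto a variety of minimal degree. Projective-space factors
are split off by applying Castelnuovo--Mumford regularity to one extremal
contraction. The proof needs no Lorentzian polynomials, discrete
convexity, or optimal decompositions.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. A \emph{log Fano pair} is a projective klt pair
$(X,\Delta)$, with $\Delta$ an effective $\QQ$-divisor, for which
$-(K_X+\Delta)$ is ample. When $\Delta=0$ we call $X$ a \emph{klt Fano
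variety}. No variety is required to be $\QQ$-factorial.

Kobayashi and Ochiai \cite{KO} showed that projective space is the only
Fano manifold whose index exceeds its dimension, and Mukai \cite{Mukai}
conjectured a similar characterization of its powers. To treat all
products of projective spaces together, Gongyo \cite{Gongyo} replaced the
index by the following invariant.

\begin{definition}
A \emph{decomposition} of a log Fano pair $(X,\Delta)$ is a numerical
equivalence
\[
 -(K_X+\Delta)\equiv\sum_{i=1}^s a_iL_i,
 \qquad a_i\in\QQ_{>0},\quad L_i\text{ nef Cartier},\quad L_i\not\equiv0.
\]
The \emph{rational total index} $\tau_X$ of a klt Fano variety $X$ is the
supremum of $\sum_ia_i$ over its decompositions. Its \emph{nef
complexity} is $c_X=\dim X+\rho(X)-\tau_X$.
\end{definition}

Gongyo conjectured that Fano manifolds satisfy $c_X\geq0$, with equality
only for products of projective spaces. This was proved for surfaces in
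\cite{GM} and for all klt Fano varieties in \cite{EFGMSWW}. Watanabe
\cite{Wat} then classified the whole range $c_X<2$. His proof, the only
one known to us, chooses an optimal decomposition by linear programming.
It studies the nonzero mixed intersections of the $L_i$ through
Lorentzian polynomials and $M$-convex sets, and excludes the unwanted
configurations one at a time. It also relies on a relative spannedness
theorem and on the adjunction theory of singular polarized varieties. The
purpose of this paper is to give a proof that needs none of these.

\subsection{Main result}

We reprove the following statement, which is \cite[Theorem~1.2]{Wat}.

\begin{theorem}[Watanabe]\label{thm:main}
Let $X$ be a klt Fano variety of positive dimension. Below, $\Pi$ stands
for a product of projective spaces, which may be a point.
\begin{enumerate}[label=(\roman*)]
\item We have $c_X\geq0$, with equality if and only if $X$ is a product
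of projective spaces.
\item The value $c_X$ never lies strictly between $0$ and $1$.
\item We have $c_X=1$ if and only if $X\simeq Y\times\Pi$, where $Y$ is
\begin{enumerate}[label=(\alph*)]
\item a normal quadric $Q^d\subset\PP^{d+1}$ with $d\geq2$ and
$\rho(Q^d)=1$, that is, the quadric cone if $d=2$ and any quadric of rank
at least three if $d\geq3$; or
\item the blow-up $\Bl_{\PP^\ell}\PP^d$ of a linear subspace, with
$0\leq\ell\leq d-2$; or
\item an integral divisor of bidegree $(1,1)$ on $\PP^a\times\PP^b$, with
$a,b\geq2$. Every such divisor is normal, Gorenstein, and terminal.
\end{enumerate}
\item We have $1<c_X<2$ if and only if $X\simeq Y\times\Pi$, where $Y$ is
\begin{enumerate}[label=(\alph*)]
\item $\PP(1,1,q,\ldots,q)$ of dimension $d\geq2$, with $q\geq3$, and
then $c_X=2-2/q$; or
\item $\PP(1,1,1,2,\ldots,2)$ of dimension $d\geq3$, and then $c_X=3/2$.
\end{enumerate}
\end{enumerate}
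\end{theorem}

The values below two are therefore $0$ and $2-2/q$ for integers $q\geq2$.
The explicit examples of \cite[Section~11]{Wat}, which realize all
rational values from two onwards, are independent of the classification,
and we do not revisit them.

\subsection{Proof strategy and relation to earlier work}

For a decomposition of a klt Fano $n$-fold $X$, we adopt the notation of
\cite{Wat}:
\begin{equation}\label{eq:rounding}
 m_i=\lceil a_i\rceil-1,\qquad \eps_i=m_i+1-a_i\in[0,1),\qquad
 M=\sum_im_i,\qquad e=\sum_i\eps_i.
\end{equation}
We show that $M\leq n$. The condition $c_X<2$ then leaves two cases:
either $M=n$, or $M=n-1$ and $e<1$.

Both cases are treated with a contraction $f:X\to T$, defined by some of
the $L_i$, whose base has the least possible dimension. Each summand
either descends to a big divisor on $T$ or is nontrivial on the general
fibre $F$. So $n-M$ is the sum of two nonnegative integers, one for $T$
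and one for $F$, and at least one of them is zero. If the first is zero,
then $T$ is a projective space and splits off. If the second is zero,
then $F$ is a product of projective spaces. In that case either some
factor splits off, or there are at most two summands and $X$ can be
recognized directly.

The main new ingredient is the splitting criterion of
Lemma~\ref{lem:split}. Together with the choice of $f$, it replaces the
combinatorial analysis of \cite{Wat}. It also shows that $M=n$ forces $X$
to be a product of projective spaces for \emph{any} decomposition, where
\cite[Proposition~5.2]{Wat} assumes optimality and $e<2$.

Several ideas come from earlier work. Induction along a fibration, ending
with the case of big summands, is the method of \cite{EFGMSWW}. From
\cite{Wat} we take the rounding \eqref{eq:rounding}, the vanishing in
Lemma~\ref{lem:box}, the identities \eqref{eq:genus} and
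\eqref{eq:defect}, the use of a Noether--Fano multiplicity estimate, and
the idea of removing a fractional part by cutting down to a surface. Our
recognition of the two varieties of Picard number two and our check of
the examples follow \cite[Sections~7 and~10]{Wat}. Everything we need
from these two papers is proved again here.

\subsection{Organization}

Section~\ref{sec:prelim} lists the standard theorems that we quote.
Section~\ref{sec:big} deals with big summands, and
Section~\ref{sec:split} with splitting and the case $M=n$. The case
$M=n-1$ occupies Section~\ref{sec:class}. Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:end}.

\subsection{Use of generative AI}

The proofs and the text of this paper were produced by an AI model. They
have not been refereed.

\section{Preliminaries on nef decompositions}\label{sec:prelim}

By a contraction we mean a morphism $f:X\to T$ of normal projective
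varieties with $f_*\OO_X=\OO_T$. We always write $n=\dim X$. When a point
occurs as a fibre, we regard it as a smooth Fano variety with the empty
decomposition.

\subsection{Standard results}

Besides Riemann--Roch and the Bertini theorem for klt pairs
\cite[Lemma~5.17]{KM}, we use the following.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S:cone} \emph{Contractions} \cite[Theorems~3.3 and~3.7]{KM}.
The Mori cone of a log Fano pair is polyhedral, and its extremal rays can
be contracted. A nef Cartier divisor $L$ is semiample and defines a
contraction $f:X\to T$ with $\dim T=\kappa(L)$. A Cartier divisor that is
numerically trivial over $T$ is linearly equivalent to the pullback of a
Cartier divisor, which is ample in the case of $L$ itself. In particular,
numerical and linear equivalence of Cartier divisors agree on $X$.

\item\label{S:KV} \emph{Kawamata--Viehweg vanishing}
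\cite[Theorem~1-2-5 and Remark~1-2-6]{KMM}. Let $(X,\Delta)$ be klt, let
$\varphi:X\to Y$ be projective, and let $D$ be a $\QQ$-Cartier Weil
divisor with $D-(K_X+\Delta)$ nef and big over $Y$. Then
$R^i\varphi_*\OO_X(D)=0$ for $i>0$. Moreover, klt singularities are
rational \cite[Theorem~5.22]{KM}. If $X$ is projective and $L$ is nef,
big, and Cartier, duality and vanishing on a resolution therefore give
$\chi(X,-L)=(-1)^nh^0(X,K_X+L)$.

\item\label{S:reg} \emph{Regularity} \cite[Example~1.8.24]{Laz}. Let
$p:Y\times\PP^t\to Y$ be the projection. A coherent sheaf $\mathcal F$
with $R^ip_*\mathcal F(-i)=0$ for $1\leq i\leq t$ is $p$-generated.

\item\label{S:KT} \emph{Khovanskii--Teissier inequalities}
\cite[Section~1.6]{Laz}. For nef divisors $A,B$ on a projective $n$-fold,
the sequence $A^kB^{n-k}$ is log-concave, and
$(AB^{n-1})^n\geq(A^n)(B^n)^{n-1}$.

\item\label{S:min} \emph{Varieties of minimal degree} \cite{Fuj75,EH}.
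Let $H$ be an ample Cartier divisor on a normal projective $n$-fold $V$
with $h^0(V,H)=n+H^n$. Then $H$ is very ample and embeds $V$ as a variety
of minimal degree. Such a variety is $\PP^n$, a quadric, or a cone, with
possibly empty vertex, over the Veronese surface or over a smooth
rational normal scroll of degree at least three. Rational normal curves
count as scrolls.

\item\label{S:cbf} \emph{Canonical bundle formula}
\cite[Theorem~0.2]{Amb05}. Let $(X,B)$ be klt and let $f:X\to T$ be a
contraction with $K_X+B\sim_\QQ f^*D$ for a $\QQ$-Cartier $\QQ$-divisor
$D$. Then $D\sim_\QQ K_T+\Gamma$ for some klt pair $(T,\Gamma)$.

\item\label{S:pairs} \emph{Singularities of pairs.} Let $\Theta$ be an
effective $\QQ$-divisor on a normal projective variety $X$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is smooth and $\mult_z\Theta\leq1$, then $(X,\Theta)$ is
canonical near $z$ \cite[3.14.1]{Kol}. If $\mult_z\Theta<1$, we may apply
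this to $(1+\delta)\Theta$ for small $\delta>0$. Hence every exceptional
divisor whose centre contains $z$ then has positive discrepancy for
$(X,\Theta)$.
\item If $-(K_X+\Theta)$ is ample, the non-klt locus of $(X,\Theta)$ is
connected \cite[Theorem~7.4]{Kol}.
\item If $D$ is an effective Cartier divisor and $(X,D)$ is plt, then $D$
is normal and klt, and $K_D=(K_X+D)|_D$ \cite[5.50 and~5.51]{KM}.
\end{enumerate}
\end{enumerate}

\subsection{Vanishing, bases, and fibres}

Fix a decomposition $-K_X\equiv\sum_ia_iL_i$ of a klt Fano variety. Any
combination $\sum_ib_iL_i$ with all $b_i>0$ is ample, since it is a small
positive multiple of $-K_X$ plus a nef class.

\begin{lemma}\label{lem:box}
If the integers $0\leq k_i\leq m_i$ are not all zero, then every
cohomology group of $\OO_X(-\sum_ik_iL_i)$ vanishes.
\end{lemma}
\begin{proof}
As $\sum_i(a_i-k_i)L_i$ is ample, \ref{S:KV} kills the higher cohomology.
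The negative of a nonzero nef class has no sections.
\end{proof}

\begin{lemma}\label{lem:base}
Let $J$ be a nonempty set of indices, let $f:X\to T$ be the contraction
of $\sum_{j\in J}L_j$, and let $F$ be a general fibre. Then
$L_j\sim f^*H_j$ for $j\in J$, where $\sum_{j\in J}a_jH_j$ is a
decomposition of a log Fano pair $(T,\Gamma)$. The fibre $F$ is klt Fano,
and $-K_F\equiv\sum_{i\notin J}a_iL_i|_F$.
\end{lemma}
\begin{proof}
The $L_j$ with $j\in J$ are nef and their sum is trivial over $T$. So
each is numerically trivial over $T$ and descends by \ref{S:cone}. The
$H_j$ are nef, numerically nonzero, and have ample sum. Since the $L_i$
are semiample, there is an effective
$B\sim_\QQ\sum_{i\notin J}a_iL_i$ with $(X,B)$ klt. Then
$K_X+B\sim_\QQ-f^*\sum_{j\in J}a_jH_j$, and \ref{S:cbf} provides
$\Gamma$. The last assertion follows from Bertini and adjunction.
\end{proof}

\section{Decompositions with big summands}\label{sec:big}

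In this section $(X,\Delta)$ is a log Fano pair of dimension $n\geq1$.
The first lemma is the classical Hilbert-polynomial argument of
Kobayashi--Ochiai and Fujita.

\begin{lemma}\label{lem:one}
Let $L$ be a nef and big Cartier divisor. Let $g:X\to V$ be its
birational contraction, write $L\sim g^*H$, and put
$\mu=-(K_X+\Delta)L^{n-1}/L^n$. Then $\mu\leq n+1$. If $\mu>n-1$, then
$H$ embeds $V$ as a variety of minimal degree. If $\mu>n$, then
$(V,H)\simeq(\PP^n,\OO(1))$.
\end{lemma}
\begin{proof}
Put $d=L^n$. The polynomial $P(k)=\chi(X,kL)$ has leading term $dk^n/n!$.
By \ref{S:KV}, $P(0)=1$ and $P(1)=h^0(V,H)$. For an integer $0<k<\mu$ we
have $(K_X+kL)L^{n-1}<0$, so $P(-k)=\pm h^0(X,K_X+kL)=0$. As $P$ has at
most $n$ roots, $\mu\leq n+1$. If $\mu>n-1$, these data determine
\[
 P(k)=\binom{k+n-1}{n-1}\Bigl(1+\frac{dk}{n}\Bigr).
\]
Hence $h^0(V,H)=n+d$, and \ref{S:min} applies. If $\mu>n$, then also
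$P(-n)=0$, so $d=1$.
\end{proof}

The inequality in the next lemma, and its equality case, are due to
\cite[Section~3]{EFGMSWW}. We need the whole range $\sum_ia_i>n$.

\begin{lemma}\label{lem:big}
Let $\sum_ia_iL_i$ be a decomposition of $(X,\Delta)$ in which every
$L_i$ is big. Then $\sum_ia_i\leq n+1$. If $\sum_ia_i>n$, then
$X\simeq\PP^n$.
\end{lemma}
\begin{proof}
Number the summands so that $L_1^n$ is the least of the $L_i^n$. By
\ref{S:KT}, $L_iL_1^{n-1}\geq L_1^n$ for all $i$. So
Lemma~\ref{lem:one} applies to $L_1$ with $\mu\geq\sum_ia_i$, which
proves the inequality. If $\sum_ia_i>n$, it also gives a birational
morphism $g:X\to\PP^n$.

Suppose that $g$ is not an isomorphism. Since $\PP^n$ is smooth, $g$
contracts a prime divisor $E$ \cite[Corollary~2.63]{KM}. Take a point
$z\in g(E)$, a general line $\lambda$ through $z$, and its strict
transform $C$. The curve $C$ passes through a general point of $X$. Hence
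it is not contained in $\Delta$, and $L_iC\geq1$ for all $i$ by bigness.
Choose an effective $B\sim_\QQ-(K_X+\Delta)$ that avoids the finitely
many points where $C$ meets the exceptional locus. The divisor
$\Theta=g_*(\Delta+B)$ has degree $n+1$, so
\[
 n+1=\Theta\cdot\lambda\geq\mult_z\Theta+B\cdot C
 \geq\mult_z\Theta+\sum_ia_i.
\]
Thus $\mult_z\Theta<1$, and $E$ has positive discrepancy for
$(\PP^n,\Theta)$ by \ref{S:pairs}(a). But $K_X+\Delta+B\sim_\QQ0$ implies
$K_X+\Delta+B=g^*(K_{\PP^n}+\Theta)$, so this discrepancy is at most
zero, a contradiction.
\end{proof}

\section{Product splittings and full-degree decompositions}
\label{sec:split}

From now on $X$ is a klt Fano variety of dimension $n\geq1$.

\subsection{A splitting lemma}

The idea is to contract an extremal ray transverse to a given fibration.
For a smooth analogue over $\PP^1$, proved with rational curves, see
\cite[Proposition~3.1]{Wat23}. Bounding the fibres of a birational
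contraction from below by relative vanishing goes back to Fujita
\cite{Fuj87}.

\begin{lemma}\label{lem:split}
Let $f:X\to\PP^t$ be a contraction with $t\geq1$ and general fibre $F$,
and put $L=f^*\OO(1)$. Suppose that $-K_X-aL$ is nef for some $a>t$. If
$a\geq t+1$, or if $F$ is smooth, then $X\simeq F\times\PP^t$ and $f$ is
the second projection.
\end{lemma}
\begin{proof}
Let $\varphi:X\to Y$ be the contraction of an extremal ray on which $L$
is positive. The morphism $\pi=(\varphi,f):X\to Y\times\PP^t$ contracts
no curve, so it is finite.

Suppose first that $\varphi$ is of fibre type. Its general fibre $G$ is
klt Fano of dimension at most $t$, and Lemma~\ref{lem:one} applies to the
ample divisor $L|_G$ with $\mu\geq a>t$. Hence
$(G,L|_G)\simeq(\PP^t,\OO(1))$, and $f|_G$ is an isomorphism. So $\pi$ is
finite and birational onto a normal variety, and is an isomorphism.

It remains to show that $\varphi$ is not birational. Suppose that it is;
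then every $\varphi$-nef divisor is also $\varphi$-big. By \ref{S:reg}
applied to $\pi_*\mathcal F$, a coherent sheaf $\mathcal F$ on $X$ is
$\varphi$-generated as soon as
\begin{equation}\label{eq:regular}
 R^i\varphi_*\mathcal F(-iL)=0\qquad(1\leq i\leq t).
\end{equation}
The sheaf $\OO_X(-L)$ is negative on the contracted curves, so it is not
$\varphi$-generated. By \ref{S:KV}, it satisfies the $i$th condition in
\eqref{eq:regular} whenever $i+1\leq a$. Therefore $a<t+1$, and the
condition fails for $i=t$. In particular, some fibre of $\varphi$ has a
component $G$ of dimension $t$. This component maps onto $\PP^t$, so it
contains a point $x\in F$. As $a<t+1$, the fibre $F$ is smooth by
hypothesis, and hence $X$ is smooth at $x$.

By \ref{S:KV}, the sheaf $\OO_X(K_X+tL)$ satisfies all of
\eqref{eq:regular}. So on a neighbourhood of $G$ it has a section that
generates it at $x$. The divisor of this section is effective,
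$\QQ$-Cartier, and misses $x$. For a curve $C\subset G$ through $x$ we
obtain
\[
 0\leq(K_X+tL)C\leq(t-a)LC<0,
\]
which is absurd.
\end{proof}

\subsection{The full-degree case}

Fix a decomposition of $X$, with the notation \eqref{eq:rounding}. For a
set $J$ of indices, put $a(J)=\sum_{j\in J}a_j$ and
$m(J)=\sum_{j\in J}m_j$.

\begin{lemma}\label{lem:smallest}
There is a nonempty set $J$ such that the contraction $f:X\to T$ of
$\sum_{j\in J}L_j$, its general fibre $F$, and $t=\dim T\geq1$ have the
following properties.
\begin{enumerate}[label=(\roman*)]
\item The sum $\sum_{i\notin J}a_iL_i|_F$ is a decomposition of $F$.
\item We have $a(J)\leq t+1$, and hence $m(J)\leq t$.
\item If $a(J)>t$ and $F$ is smooth, then $X\simeq F\times\PP^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=\min_i\kappa(L_i)$, choose $J$ maximal with
$\kappa(\sum_{j\in J}L_j)=t$, and apply Lemma~\ref{lem:base}. If
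$L_i|_F\equiv0$, then the contraction of $L_i+\sum_{j\in J}L_j$ maps $F$
to a point. Its image then has dimension $t$, so $i\in J$. This proves
(i).

By the choice of $t$, every $H_j$ is big on $T$. So Lemma~\ref{lem:big}
gives (ii), because $m(J)<a(J)$. If $a(J)>t$, it also gives
$T\simeq\PP^t$. Each $H_j$ then has degree at least one, so
$-K_X-a(J)f^*\OO(1)$ is nef. Now (iii) follows from
Lemma~\ref{lem:split}.
\end{proof}

\begin{proposition}\label{prop:full}
Every decomposition satisfies $M\leq n$. If $M=n$, then $X$ is a product
of projective spaces. If $M=n$ and $e<1$, then $e=0$ and
$X\simeq\prod_i\PP^{m_i}$, where all $m_i\geq1$ and the $L_i$ are the
hyperplane classes of the factors.
\end{proposition}
\begin{proof}
We use induction on $n$ and the contraction of Lemma~\ref{lem:smallest}.
We have $m(J)\leq t$, and $M-m(J)\leq n-t$ by induction applied to $F$.
So $M\leq n$. If $M=n$, both inequalities are equalities. Then $F$ is a
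product of projective spaces and $a(J)>t$, so $X\simeq F\times\PP^t$.

Now write $X=\prod_k\PP^{n_k}$, and let $\ell_{ik}$ be the degree of
$L_i$ on the $k$th factor. From $\sum_ia_i\ell_{ik}=n_k+1$ we get
$\sum_im_i\ell_{ik}\leq n_k$, and so
\[
 n=\sum_im_i\leq\sum_{i,k}m_i\ell_{ik}\leq\sum_kn_k=n.
\]
Thus each $L_i$ with $m_i>0$ is a hyperplane class, and for each $k$ we
have $\sum_im_i\ell_{ik}=n_k$ and $\sum_i(1-\eps_i)\ell_{ik}=1$. If
$e<1$, the last equation allows only one $i$ with $\ell_{ik}\neq0$. For
this $i$ we get $m_i>0$, hence $\ell_{ik}=1$, $m_i=n_k$, and $\eps_i=0$.
Every $i$ arises in this way, since $L_i\not\equiv0$.
\end{proof}

\subsection{An integrality lemma}

When $F$ is singular, Lemma~\ref{lem:split} requires $a\geq t+1$. We
obtain this by cutting $X$ until the fibres are curves. The divisors are
constructed in the manner usual for ladders on Fano varieties; compare
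\cite{Amb99}.

\begin{lemma}\label{lem:integral}
Assume that $M=n-1$ and $e<1$. Suppose that $L_1\sim f^*\OO(1)$ for a
contraction $f:X\to\PP^{m_1}$ with $m_1\geq1$, and that every $L_i$
restricts to a base-point-free divisor on the general fibre $F$. Then
$\eps_1=0$.
\end{lemma}
\begin{proof}
We use induction on $n\geq2$. If $n=2$, then $m_1=1$, the other $m_i$
vanish, and $F$ is a smooth curve. So $X\simeq F\times\PP^1$ by
Lemma~\ref{lem:split}. For $C=\{x\}\times\PP^1$, the equality $-K_XC=2$
reads $\eps_1=\sum_{i\neq1}(1-\eps_i)L_iC$. Since $1-\eps_i>\eps_1$, all
terms of this sum are zero.

Let $n\geq3$. If $m_1\geq2$, put $j=1$. Otherwise choose $j\neq1$ with
$m_j\geq1$. We claim that $|L_j|$ is nonempty and that $(X,D)$ is plt for
a general member $D$. For $j=1$ this is Bertini's theorem.

For $j\neq1$ we have $m_1=1$ and $F\sim L_1$. As $L_j-F-K_X$ is ample,
$H^0(X,L_j)\to H^0(F,L_j|_F)$ is surjective. So the base locus $Z$ of
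$|L_j|$ is disjoint from $F$. Take general members $D,D'$ and put
$\Theta=F+\frac12(D+D')$. The non-klt locus of $(X,\Theta)$ contains $F$
and lies in $F\sqcup Z$. Since $-(K_X+\Theta)$ is ample, it equals $F$ by
\ref{S:pairs}(b). Hence $(X,\frac12(D+D'))$ is klt along $Z$, and by
Bertini it is klt elsewhere. On a log resolution $p:W\to X$ of $X$ and
$|L_j|$, write
\[
 p^*(K_X+D)=K_W+E+D_W,
\]
where $D_W$ is a general member of the free part of $p^*|L_j|$. The klt
property just proved says that all coefficients of $E$ are less than one.
As $D_W$ is smooth and transverse to $E$, the claim follows.

By Lemma~\ref{lem:box}, $H^1(X,-L_j)=0$, so $D$ is connected. By
\ref{S:pairs}(c), it is a klt Fano variety with
$-K_D\equiv\sum_i(a_i-\delta_{ij})L_i|_D$. If $m_i-\delta_{ij}\geq1$,
Lemma~\ref{lem:box} applies to both $-L_i$ and $-L_i-L_j$. Then
$\OO_D(-L_i)$ has no cohomology, and in particular $L_i|_D\not\equiv0$.
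Discarding the numerically trivial summands therefore leaves a
decomposition of $D$ with $M=\dim D-1$, with $e<1$, and with the same
$\eps_1$.

If $j=1$, then $f|_D$ is a contraction onto a general hyperplane. If
$j\neq1$, then $f|_D$ maps onto $\PP^1$, and its fibres are connected
because $H^1(D,-L_1|_D)=0$. In both cases its general fibre lies in a
general fibre of $f$. So the induction hypothesis applies to $D$.
\end{proof}

\begin{remark}
For $q\geq3$, the variety $X_{q,1,t}$ of \cite[Proposition~11.1]{Wat} is
a nontrivial $\PP(1,1,q)$-bundle over $\PP^t$ with a decomposition
$(t+1-2/q)L_1+(1+2/q)L_2$, where $L_1=f^*\OO(1)$. Here $M=n-1$ and $e=1$.
So $a>t$ alone is not enough in Lemma~\ref{lem:split}, and the bound
$e<1$ in Lemma~\ref{lem:integral} is sharp.
\end{remark}

\section{The classification}\label{sec:class}

Let $\calC$ be the class of varieties $Y\times\Pi$, where $\Pi$ is a
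product of projective spaces and $Y$ is either a point or one of the
varieties in Theorem~\ref{thm:main}(iii) and (iv).

\subsection{Auxiliary facts on the list}

\begin{lemma}\label{lem:list}
Each $X\in\calC$ is klt Fano, and $\Pic(X)$ has a basis of
base-point-free divisors that spans the nef cone. In particular, every
nef Cartier divisor on $X$ is base-point free. For the factors, the bases
are as follows; on the blow-up, $H$ is the hyperplane pullback and $E$ is
the exceptional divisor.
\[
\begin{array}{l|l|l|l}
 Y&\text{basis}&\text{coordinates of }-K_Y&\dim Y+\rho(Y)\\ \hline
 \PP^d&\OO(1)&d+1&d+1\\
 Q^d&\OO(1)&d&d+1\\
 \Bl_{\PP^\ell}\PP^d&H,\ H-E&(\ell+2,\ d-\ell-1)&d+2\\
 (1,1)\text{ divisor}&\OO(1,0),\ \OO(0,1)&(a,\ b)&a+b+1\\
 \PP(1,1,q,\ldots,q)&\OO(q)&d-1+2/q&d+1\\
 \PP(1,1,1,2,\ldots,2)&\OO(2)&d-1/2&d+1
\end{array}
\]
The divisors in Theorem~\ref{thm:main}(iii)(c) are normal, Gorenstein,
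and terminal.
\end{lemma}
\begin{proof}
Near a singular point, a quadric of rank $k$ is the product of an affine
space and the cone $z_1^2+\dots+z_k^2=0$. An integral $(1,1)$ divisor has
an equation $\sum_{i=1}^rx_iy_i=0$ with $r\geq2$, and so has the same
local form with $k=2r\geq4$. The cone is Gorenstein, and it is normal
exactly when $k\geq3$. In that case the blow-up of the origin resolves it
with discrepancy $k-3$. Weighted projective spaces have quotient
singularities. This proves the statements on singularities.

For the hypersurfaces of dimension at least three, the Picard group is
given by the Lefschetz theorem \cite[Example~3.1.25]{Laz}. The normal
quadric surfaces are $\PP^1\times\PP^1$ and the cone $\PP(1,1,2)$, so the
two descriptions in Theorem~\ref{thm:main}(iii)(a) agree. The other
Picard groups are standard. In the two cases with $\rho=2$, each basis
element defines a morphism that contracts a curve, so the basis spans the
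nef cone. The third column comes from adjunction, the blow-up formula,
and the formula $-K=\OO(\sum_iw_i)$ for well-formed weights $w_i$. Its
entries are positive, so $-K_Y$ is ample. Everything passes to products,
because $\Pic(Y\times\PP^d)=\Pic(Y)\oplus\ZZ$.
\end{proof}

\subsection{The remaining decompositions}

\begin{proposition}\label{prop:main}
If $X$ has a decomposition with $M=n-1$ and $e<1$, then $X\in\calC$.
\end{proposition}
\begin{proof}
We use induction on $n$. Take $J$, $f:X\to T$, $F$, and $t$ from
Lemma~\ref{lem:smallest}, and the $H_j$ from Lemma~\ref{lem:base}. We
have $m(J)\leq t$, and $M-m(J)\leq n-t$ by Proposition~\ref{prop:full}
applied to $F$. So $m(J)$ is $t$ or $t-1$. Since $e<1$,
\begin{equation}\label{eq:aJ}
 m(J)+|J|-1<a(J)\leq t+1.
\end{equation}

\step{Step 1: the base splits off unless $m(J)=t-1$ and $|J|=1$.}
Suppose that $m(J)=t$. By \eqref{eq:aJ}, $J$ has one element, say
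$J=\{1\}$. As $a_1>t$, Lemma~\ref{lem:one} gives
$(T,H_1)\simeq(\PP^t,\OO(1))$. The decomposition of $F$ satisfies the
hypothesis of the proposition, so $F\in\calC$. By Lemma~\ref{lem:list},
all $L_i|_F$ are base-point free. Lemma~\ref{lem:integral} now gives
$a_1=t+1$, and $X\simeq F\times\PP^t\in\calC$ by Lemma~\ref{lem:split}.

Suppose that $m(J)=t-1$. Then $F$ is a product of projective spaces by
Proposition~\ref{prop:full}. If $|J|\geq2$, then $a(J)>t$ by
\eqref{eq:aJ}, and $X\simeq F\times\PP^t$ by
Lemma~\ref{lem:smallest}(iii).

We may therefore assume that $J=\{1\}$ and $m_1=t-1$. By
Lemma~\ref{lem:one}, $H_1$ embeds $T$ as a variety of minimal degree. By
Proposition~\ref{prop:full},
\[
 F\simeq\prod_{j\geq2}\PP^{m_j},\qquad a_j=m_j+1\geq2\quad(j\geq2),
\]
and the $L_j|_F$ with $j\geq2$ are the hyperplane classes.

\step{Step 2: one summand.}
If $s=1$, then $L_1$ is ample, so $X=T$ appears in \ref{S:min}. A normal
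quadric is $\PP^1$, or $\PP^1\times\PP^1$, or as in
Theorem~\ref{thm:main}(iii)(a). A cone over the Veronese surface is
$\PP^2$ or $\PP(1,1,1,2,\ldots,2)$. Let $X$ be a cone over a smooth
scroll $\Sigma$ of dimension $k$ and degree $q\geq3$. Then $\Sigma$ is a
general linear section of $X$, so by adjunction $K_\Sigma$ is
proportional to the hyperplane class $H$. For $k\geq2$ this contradicts
$K_\Sigma\sim-kH+(q-2)\Phi$, where $\Phi$ is a ruling. So $k=1$, and $X$
is $\PP^1$ or $\PP(1,1,q,\ldots,q)$. From now on let $s\geq2$.

\step{Step 3: reduction to two summands.}
Suppose that $\kappa(L_j)=m_j$ for some $j\geq2$. By
Lemmas~\ref{lem:base} and~\ref{lem:one}, $L_j$ is the pullback of
$\OO(1)$ under a contraction onto $\PP^{m_j}$. As $a_j=m_j+1$,
Lemma~\ref{lem:split} gives $X\simeq X'\times\PP^{m_j}$ with $X'$ klt
Fano. The divisor $-K_X-a_jL_j$ has degree zero on the second factor, so
the other $L_i$ are pulled back from $X'$. They form a decomposition of
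$X'$ with $M=\dim X'-1$ and $e<1$, and we conclude by induction.

Assume then that $\kappa(L_j)>m_j$ for all $j\geq2$. Consider the curve
class $\gamma=\prod_iL_i^{m_i}$ and the integers $d_i=L_i\gamma$. We have
$d_1=H_1^t\geq1$, and we claim that $d_j\geq1$ for $j\geq2$ as well. The
contraction of $L_j$ maps $F$ onto a subvariety of dimension
$m_j<\kappa(L_j)$. So for some $N>0$ there is a divisor $D\in|NL_j|$
containing $F$. The pullbacks of the hyperplanes through the point $f(F)$
have base locus $F$, which has codimension $t$. Hence $t-1$ general ones
meet $D$ properly, in an effective cycle that has $F$ as a component.
Since the $L_i$ are nef,
\[
 Nd_j=D\cdot L_1^{t-1}\prod_{i\geq2}L_i^{m_i}
 \geq F\cdot\prod_{i\geq2}L_i^{m_i}=1.
\]

By Lemma~\ref{lem:box}, the class $\prod_i(1-[\OO_X(-L_i)])^{m_i}$ in the
Grothendieck ring has Euler characteristic $\chi(\OO_X)=1$. Its Chern
character is $\gamma\cdot(1-\frac12\sum_im_iL_i)$. Riemann--Roch on a
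resolution gives $1=-\frac12(K_X+\sum_im_iL_i)\gamma$, that is,
\begin{equation}\label{eq:genus}
 (1-\eps_1)d_1+d_2+\dots+d_s=2.
\end{equation}
All terms are positive, so
\begin{equation}\label{eq:two}
 s=2,\qquad d_2=1,\qquad(1-\eps_1)d_1=1,\qquad n=t+m_2.
\end{equation}
Let $g:X\to T'$ be the contraction of $L_2$, and write $L_2\sim g^*H'$.
The morphism $(f,g):X\to T\times T'$ is finite, because $L_1+L_2$ is
ample.

\step{Step 4: the case where $L_2$ is big.}
For $0\leq k\leq t$, put $b_k=L_1^{t-k}L_2^{m_2+k}$. These integers are
positive, since $L_2$ is big on the preimage of a general linear section
of $T$. We have $b_0=d_1$ and $b_1=d_2=1$. If $t\geq2$, the inequalities
$b_{k-1}b_{k+1}\leq b_k^2$ of \ref{S:KT} show in turn that all $b_k=1$.
If $t=1$, then $T=\PP^1$ and $a_1L_1\equiv f^*\OO(1)$ by \eqref{eq:two}.
We then replace $L_1$ by $f^*\OO(1)$ and $a_1$ by $1$, and again all
$b_k=1$.

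Thus $d_1=1$, so $(T,H_1)\simeq(\PP^t,\OO(1))$ and $a_1=t$. Moreover
$L_2^n=1$ and $-K_XL_2^{n-1}=a_1+a_2=n+1$. By Lemma~\ref{lem:one},
$(T',H')\simeq(\PP^n,\OO(1))$. As $L_1L_2^{n-1}=1$, the members of
$|L_1|$ push forward to hyperplanes of $\PP^n$. So $f\circ g^{-1}$ is the
projection from a linear subspace $\PP^\ell$, where $\ell=n-t-1$ lies
between $0$ and $n-2$. The morphism $(f,g)$ is finite and birational onto
the graph of this projection, which is the smooth variety
$\Bl_{\PP^\ell}\PP^n$. Hence $X\simeq\Bl_{\PP^\ell}\PP^n$.

\step{Step 5: the case where $L_2$ is not big.}
A general fibre $G$ of $g$ has dimension $r=n-\kappa(L_2)$, so
$1\leq r\leq t-1$. It satisfies $-K_G\equiv a_1L_1|_G$ with $a_1>t-1$. By
Lemma~\ref{lem:one}, $(G,L_1|_G)\simeq(\PP^r,\OO(1))$. Hence $a_1=r+1=t$.
By \eqref{eq:two}, $d_1=1$, and so $(T,H_1)\simeq(\PP^{a_1},\OO(1))$ with
$a_1\geq2$.

Now $\dim T'=m_2+1=a_2$. By Lemmas~\ref{lem:base} and~\ref{lem:one}, $H'$
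is very ample. Its degree is $L_1^{t-1}L_2^{a_2}=d_2=1$, so
$(T',H')\simeq(\PP^{a_2},\OO(1))$. The cycle $(f,g)_*[X]$ is a divisor of
bidegree $(d_2,d_1)=(1,1)$ on $\PP^{a_1}\times\PP^{a_2}$. Thus $(f,g)$ is
finite and birational onto an integral $(1,1)$ divisor. That divisor is
normal by Lemma~\ref{lem:list}, so it is isomorphic to $X$.
\end{proof}

\section{Verification of the examples and proof of the theorem}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $X=Y\times\Pi\in\calC$. In the basis of Lemma~\ref{lem:list},
the coordinates of a nonzero nef Cartier class add up to at least one. So
$\tau_X$ is the sum of the coordinates of $-K_X$. The table shows that
projective-space factors contribute nothing to $c_X$. It gives $c_X=0$ if
$Y$ is a point, $c_X=1$ in the three cases of (iii), and $c_X=2-2/q$ and
$c_X=3/2$ in the two cases of (iv).

All four assertions now follow once we show that $c_X<2$ implies
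$X\in\calC$. Put $\rho=\rho(X)$ and choose a decomposition with
$\sum_ia_i>n+\rho-2$ and with $s$ as small as possible. We claim that
$s\leq\rho$. Otherwise there is a nontrivial rational relation
$\sum_i\lambda_iL_i\equiv0$ with $\sum_i\lambda_i\geq0$. Some $\lambda_i$
is negative, since the nef cone contains no line. Replace each $a_i$ by
$a_i+\theta\lambda_i$, where $\theta>0$ is the largest number that keeps
all coefficients nonnegative. This removes a summand without lowering the
coefficient sum, contrary to the choice of $s$.

For this decomposition,
\begin{equation}\label{eq:defect}
 2>n+\rho-\sum_ia_i=(n-M)+(\rho-s)+e\geq(n-M)+e.
\end{equation}
By Proposition~\ref{prop:full}, either $M=n$ and $X$ is a product of
projective spaces, or $M\leq n-1$. In the second case \eqref{eq:defect}
forces $M=n-1$ and $e<1$, and Proposition~\ref{prop:main} gives
$X\in\calC$.
\end{proof}

\end{document}
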